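\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algpseudocode}
\usepackage[letterpaper,text={6.5in,9in}]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\md}{\,\mathrm d}
\newcommand{\me}{\mathrm e}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathbf 1}
\DeclareMathOperator{\med}{med}
\title{Closed-form bridges for sticky reflected Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sample the bridge of sticky reflected Brownian motion and its local time by a closed formula.
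Whenever the bridge gains local time, its state at an intermediate time is obtained from one normal, one exponential and two uniform variables by arithmetic, comparisons and at most eight square roots.
This removes both the numerical inversion and the rejection loop from the exact sampler of Mount and Fatkullin, and it bounds the cost of each refinement of a path deterministically.
We then show that the conditioning on local time is essential.
The bridge conditioned on position alone has no sampler of this algebraic kind, even when elementary functions of the parameters are available.
One value of the normal distribution function removes the obstruction.
Finally, we give exact samplers for sticky diffusions with a continuously differentiable drift.
When the drift and its derivative are bounded, the mean cost is uniform in the stickiness.
\end{abstract}

\section{Introduction}

A particle diffusing near an adhesive wall touches the wall again and again, and the instants of contact add up to a positive duration although they contain no interval.
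Sticky reflected Brownian motion is the basic model of this behavior.
Its boundary condition goes back to \citet{Feller}, its construction by a time change to \citet{IM}, and it arises as the limit of a strong attraction of short range \citep{BH}.
We denote the process by $Y$, its local time at $0$ by $\ell$ and the stickiness by $\theta>0$, so that $\theta\ell_s$ is the time spent at the wall before $s$.

Most simulation methods for sticky diffusions discretize space or time \citep{BH,JH}, and \citet{Shardlow} samples a sticky Cox--Ingersoll--Ross process exactly at exponential times.
The closest work to ours is that of \citet{MF}.
They give a forward step for $(Y,\ell)$ in closed form, an exact sampler for the bridge conditioned on both coordinates at both ends, and a theorem on refinement in any order.
Two steps of their bridge sampler are not in closed form.
The local time is the root of a transcendental equation, which they count as one exact operation and compute by bisection.
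The position then comes from a rejection loop, each pass of which succeeds with probability at least $0.72656\ldots$.
The sampler is therefore exact only relative to an inversion oracle, and the number of its draws is unbounded.

We prove three results.
First, Theorem~\ref{thm:bridge} removes the oracle and the loop for all values of the parameters.
The bridge needs the same operations as the forward step and only one more uniform variable.
Corollary~\ref{cor:refine} carries this over to the joint law with the zeros and to adaptive refinement.
Second, Theorem~\ref{thm:position} decides whether the same can be done when only the endpoint positions are given.
It cannot be done by algebraic operations on the draws and elementary functions of the parameters, and the missing ingredient is a single normal tail probability.
Third, Theorem~\ref{thm:drift} and Corollary~\ref{cor:drift} extend the exact algorithm of \citet{BR} to a sticky boundary and any nonexplosive $C^1$ drift.
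Mount and Fatkullin report that a companion note treats constant drift and the local time given the endpoint positions.
We have not consulted that note, and we claim no novelty for the law of that local time.

Our construction draws on two classical representations.
One writes a normal variable as a uniform variable on a random interval $(-\rho,\rho)$.
The other writes a Brownian passage time, conditioned on a later one, as a mixture of two transformed inverse Gaussian variables \citep[Prop.~2]{BPR}, each found from a quadratic equation \citep{MSH}.
The new observation is that, given $\rho$, the distribution function of the local time is built from the areas of two families of nested rectangles.
The level at which a point enters such a rectangle is piecewise rational in the point.
Samplers of fixed length are the extended one-liners of \citet{Dev96}; see \citet{Greaves} and \citet{Dev26} for recent constructions.
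The underlying problem is the passage of a conditioned stable subordinator across a decreasing barrier, and \citet{GLM} and \citet{Chi} treat unconditioned subordinators by rejection.

Section~\ref{sec:laws} recalls the laws we need and fixes the model of computation.
Section~\ref{sec:bridge} derives the sampler, and Section~\ref{sec:refine} applies it to refinement.
Sections~\ref{sec:position} and~\ref{sec:drift} treat position-only bridges and drift.
The appendix proves the lemma behind the impossibility result.

\section{Sticky reflected Brownian motion and its local time}\label{sec:laws}

\subsection{The transition law}

Let $B$ be a Brownian motion from $-x\leq0$, let $M_t=\max(0,\max_{v\leq t}B_v)$, and let $\sigma$ be the inverse of $t\mapsto t+\theta M_t$.
Then $Y_s=M_{\sigma_s}-B_{\sigma_s}$ and $\ell_s=M_{\sigma_s}$, and $\Prob_x$ is the law of this Markov pair.
We write $\phi$ and $\bar\Phi$ for the standard normal density and tail, and we put
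\[
\phi_t(a)=\frac{\phi(a/\sqrt t)}{\sqrt t},\qquad h(a,t)=\frac at\,\phi_t(a),\qquad p^0_t(x,y)=\phi_t(y-x)-\phi_t(y+x),
\]
with $h(a,t)=0$ for $t\leq0$.
With respect to $(\delta_0(\mathrm dy)+\mathrm dy)(\delta_0(\mathrm dr)+\mathrm dr)$, the density of $(Y_s,\ell_s)$ is
\begin{equation}\label{eq:kernel}
p_s(x;y,r)=\begin{cases}
p^0_s(x,y),&r=0,\\
2h(x+y+r,\,s-\theta r),&r>0,\ y>0,\\
\theta\,h(x+r,\,s-\theta r),&r>0,\ y=0.
\end{cases}
\end{equation}
This is derived in \citet[Sec.~2.2]{MF}, where earlier sources are given.

\subsection{The bridge law}

Let $x,y\geq0$, $r>0$, $T>\theta r$ and $0<s<T$, and put
\[
t=T-\theta r,\qquad L=x+r+y .
\]
As in \citet[Sec.~4]{MF}, the bridge from $(x,0)$ to $(y,r)$ over $[0,T]$ gives $(Y_s,\ell_s)$ the density $p_s(x;z,l)\,p_{T-s}(z;y,r-l)/p_T(x;y,r)$.
By \eqref{eq:kernel}, for $y=0$ as well as for $y>0$, this law is $1/h(L,t)$ times
\begin{equation}\label{eq:bridge}
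\begin{cases}
2h(x+l+z,\,s-\theta l)\,h(y+r-l+z,\,t-s+\theta l)\md z\md l,&z>0,\ 0<l<r,\\
\theta\,h(x+l,\,s-\theta l)\,h(y+r-l,\,t-s+\theta l)\md l,&z=0,\ 0<l<r,\\
p^0_s(x,z)\,h(z+r+y,\,t-s)\md z,&z>0,\ l=0,\\
h(x+r+z,\,s-\theta r)\,p^0_{T-s}(z,y)\md z,&z>0,\ l=r.
\end{cases}
\end{equation}
For $r=0$ and $x,y>0$ the bridge is a Bessel(3) bridge.
It is already sampled in closed form by \citet[App.~B.2]{MF}, from three random variables with one exponential function and one logarithm.

\subsection{Algebraic samplers}

A \emph{basic variable} is a standard normal $N$, an exponential $E$ with mean $1$, or a uniform $U$ on $(0,1)$, and distinct draws are independent.
An \emph{algebraic sampler} is a semialgebraic function of its inputs and of a fixed finite number of basic variables.
Every program without loops that uses real constants, arithmetic, comparisons and real roots of polynomials is of this kind.
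We work in exact real arithmetic and do not study rounding errors.
The median of three numbers is denoted by $\med$.

\section{Bridges conditioned on position and local time}\label{sec:bridge}

Dividing $x,y,r,\theta$ by $\sqrt t$ and $s,T$ by $t$ divides both coordinates of \eqref{eq:bridge} by $\sqrt t$.
In this section we therefore take $t=1$, that is, $T=1+\theta r$.
We first merge the four parts of \eqref{eq:bridge} into one measure.
We then condition on a radius, which makes all densities algebraic, and we sample the conditional law from rectangles.

\subsection{Reduction to one barrier}

For a level $a\in\R$ put
\[
b=L-a,\qquad \lambda(a)=\med(0,\,a-x,\,r),\qquad u(a)=s-\theta\lambda(a).
\]
We omit the argument $a$ when it is clear, and primes denote derivatives in $a$.
On $(0,L)\times[0,\infty)$ define
\[
\nu(\mathrm da,\mathrm dz)=\frac{h(a+z,u)\,h(b+z,1-u)}{h(L,1)}\,\big(2\md z+|u'|\,\delta_0(\mathrm dz)\big)\md a .
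\]
The exchange
\begin{equation}\label{eq:mirror}
(x,y,s,a)\longmapsto(y,x,T-s,b)
\end{equation}
takes $\lambda$ to $r-\lambda$ and $u$ to $1-u$, and it preserves $\nu$.

\begin{lemma}\label{lem:merge}
The bridge law \eqref{eq:bridge} is the image of $\nu$ under
\[
\Pi(a,z)=\big(z+|a-x-\lambda(a)|,\ \lambda(a)\big).
\]
\end{lemma}

\begin{proof}
For $x<a<x+r$ we have $\Pi(a,z)=(z,a-x)$ and $|u'|=\theta$, which gives the first two lines of \eqref{eq:bridge}.
For $0<a<x$ we have $u=s$, $u'=0$ and $\lambda=0$, and the position is $Z=z+x-a$.
Then $b+z=Z+r+y$ and $a+z=2a+Z-x$, and $z>0$ means $a>x-Z$.
Since $h(\cdot,s)$ is minus the derivative of $\phi_s$,
\[
\int_{(x-Z)^+}^x2h(2a+Z-x,\,s)\md a=\phi_s(Z-x)-\phi_s(Z+x)=p^0_s(x,Z).
\]
This gives the third line, and \eqref{eq:mirror} gives the fourth.
\end{proof}

\subsection{Conditioning on a radius}

The range $[s-\theta r,s]$ of the continuous nonincreasing function $u$ meets $(0,1)$.
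Hence $I=\{a\in\R:0<u(a)<1\}$ is a nonempty open interval, and $\nu$ is carried by the levels in $I\cap(0,L)$.
On $I$ put
\[
v=u(1-u),\qquad w=\sqrt{\frac{1-u}u},\qquad \xi=aw-\frac bw=\frac{a-Lu}{\sqrt v},\qquad \eta=aw+\frac bw .
\]
The function $w$ is nondecreasing, and $\eta^2-\xi^2=4ab$.
The exchange \eqref{eq:mirror} takes $(w,\xi,\eta)$ to $(1/w,-\xi,\eta)$.
With $c_1=x+s/\theta$ and $c_2=y+(T-s)/\theta$, define for $q\in\R$
\begin{equation}\label{eq:aq}
w_q=\frac{q+\sqrt{q^2+4c_1c_2}}{2c_1},\qquad
u_q=\med\Big(s-\theta r,\ \frac1{1+w_q^2},\ s\Big),\qquad
a_q=Lu_q+q\sqrt{u_q(1-u_q)} .
\end{equation}
Here $0<u_q<1$, because $s>0$ and $s-\theta r<1$.

\begin{lemma}\label{lem:xi}
The function $\xi$ is a continuous increasing bijection from $I$ onto $\R$, and $\xi(a_q)=q$.
\end{lemma}

\begin{proof}
On $[x,x+r]$ we have $a=c_1-u/\theta$ and $b=c_2-(1-u)/\theta$.
Since $uw=(1-u)/w$, it follows that $\xi=c_1w-c_2/w$ there, and this is strictly increasing in $a$.
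Outside $[x,x+r]$ the function $u$ is locally constant and $\xi$ is affine with positive slope.
It remains to check $\xi(a_q)=q$.

The number $w_q$ is the positive root of $c_1w-c_2/w=q$.
If $1/(1+w_q^2)\in[s-\theta r,s]$, the level $a=c_1-u_q/\theta$ lies in $[x,x+r]$ and satisfies $u(a)=u_q$ and $\xi(a)=q$, so it equals $a_q$.
If $1/(1+w_q^2)>s$, then $x\in I$ and $w(x)>w_q$, so $\xi(x)>q$.
This says that $a_q=Ls+q\sqrt{s(1-s)}<x$, whence $u(a_q)=s$ and $\xi(a_q)=q$.
The remaining case is symmetric.
\end{proof}

Fix $\rho>0$.
The levels in $I\cap(0,L)$ with $|\xi|<\rho$ form the interval
\[
J=(a_{-\rho},a_\rho)\cap(0,L),
\]
which contains $a_0=Lu_0$.
Put $S=\sqrt{\rho^2+4ab}$ and
\begin{equation}\label{eq:z}
z_\rho(a)=\sqrt v\,(S-\eta)=\sqrt{u(1-u)(\rho^2+4ab)}-a(1-u)-bu .
\end{equation}
Since $S^2-\eta^2=\rho^2-\xi^2$, this is positive on $J$.
Define on $J$
\begin{equation}\label{eq:f}
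f_0=\frac{ab}{L\rho}\Big(w-\frac1w\Big)',\qquad
f_+=\frac1{L\rho}\Big(S+(b-a)\Big(w-\frac1w\Big)-\frac{(a-b)^2}S\Big),
\end{equation}
and let
\[
\nu_\rho(\mathrm da,\mathrm dz)=\id_J(a)\big(f_0(a)\,\delta_0(\mathrm dz)+f_+(a)\,\delta_{z_\rho(a)}(\mathrm dz)\big)\md a .
\]

\begin{proposition}\label{prop:radius}
We have $\nu=\int_0^\infty\nu_\rho\;2\rho^2\phi(\rho)\md\rho$.
\end{proposition}

\begin{proof}
Fix $a\in I\cap(0,L)$.
Using $1/u=1+w^2$, $1/(1-u)=1+w^{-2}$ and $a/u+b/(1-u)=\eta/\sqrt v$, we get
\[
\frac{(a+z)^2}u+\frac{(b+z)^2}{1-u}-L^2=\xi^2+\frac{2\eta z}{\sqrt v}+\frac{z^2}v=\Big(\eta+\frac z{\sqrt v}\Big)^2-4ab .
\]
Call this quantity $\rho^2$.
Then $z\mapsto\rho$ maps $[0,\infty)$ increasingly onto $[|\xi|,\infty)$, its inverse is $z=z_\rho(a)$, and
\begin{equation}\label{eq:ratio}
\frac{h(a+z,u)\,h(b+z,1-u)}{h(L,1)}=\frac{(a+z)(b+z)}{L\,v^{3/2}}\,\phi(\rho).
\end{equation}
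For $z>0$ we have $\mathrm dz=\sqrt v\,\rho\md\rho/S$, and \eqref{eq:z} gives
\[
\frac{a+z}{\sqrt v}=S+\frac{a-b}w,\qquad \frac{b+z}{\sqrt v}=S-(a-b)w .
\]
The product of these two expressions is $L\rho Sf_+$.
Hence \eqref{eq:ratio} times $2\md z$ equals $f_+\cdot2\rho^2\phi(\rho)\md\rho$ on $\rho>|\xi|$.

At $z=0$ we use $(w-1/w)'=|u'|/(2v^{3/2})$ and $\phi(\xi)=\int_{|\xi|}^\infty\rho\,\phi(\rho)\md\rho$.
They give
\[
|u'|\,\frac{ab}{L\,v^{3/2}}\,\phi(\xi)=\int_{|\xi|}^\infty f_0\cdot2\rho^2\phi(\rho)\md\rho .
\]
Integration over $a$ completes the proof.
\end{proof}

\begin{remark}
For constant $u$, the density \eqref{eq:ratio} is the product of two Rayleigh factors that \citet{PRT} found for Brownian motion and its local time.
It is also the joint density of the distances $a+z$ and $b+z$ of a three-dimensional Brownian bridge at time $u$ from its two ends, placed $L$ apart.
The radius $\rho$ is then the length of the standardized Gaussian displacement of that bridge.
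Proposition~\ref{prop:radius} keeps this radius when $u$ varies with the level.
\end{remark}

\subsection{Nested rectangles}

We keep $\rho$ fixed.
For $a\in I\cap(0,L)$ with $|\xi(a)|\leq\rho$, put
\[
\zeta=\frac{S-\rho}2,\qquad F=\frac{aw-\zeta}\rho,\qquad G=\frac{b/w-\zeta}\rho .
\]
Then $\zeta(\zeta+\rho)=ab$.
The increasing function $p\mapsto p-ab/p$ on $(0,\infty)$ therefore takes the values $-\rho$, $\xi$ and $\rho$ at the points $\zeta$, $aw$ and $\zeta+\rho$.
Hence $0\leq F\leq1$, and $F=0$ exactly when $\xi=-\rho$.
The exchange \eqref{eq:mirror} swaps $F$ and $G$.
Moreover,
\begin{equation}\label{eq:stay}
1-F-G=\frac{S-\eta}\rho\geq0,\qquad\text{with equality when }|\xi|=\rho .
\end{equation}

The number $\rho F(a)$ is the area of the rectangle
\[
\mathcal R_a=(0,a]\times\big[\zeta(a)/a,\ w(a)\big].
\]
These rectangles grow with $a$, and the next lemma finds the level at which a point enters them.
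For $\alpha,\omega>0$ put $u^*=1/(1+\omega^2)$ and
\begin{equation}\label{eq:enter}
e_1=\max\big\{\alpha,\ (L-\rho\omega)\,u^*\big\},\qquad
e_2=\begin{cases}x+(s-u^*)/\theta,&u^*<s,\\0,&u^*\geq s.\end{cases}
\end{equation}

\begin{lemma}\label{lem:rect}
Let $c\in I\cap(0,L)$ with $|\xi(c)|\leq\rho$, and give $\mathcal R_c$ the measure $\rho^{-1}\md\alpha\md\omega$.
The image of this measure under $\max(e_1,e_2)$ is $F'(a)\md a$ on $J\cap(0,c)$.
The image of its restriction to $\{e_2>e_1\}$ is $\rho^{-1}a\,w'(a)\md a$ on the same interval.
\end{lemma}

\begin{proof}
If $\xi(c)=-\rho$, all these measures vanish, so assume $\xi(c)>-\rho$.
The number $\zeta/a$ is the positive root $\kappa$ of $a\kappa^2+\rho\kappa=b$.
Hence
\[
\omega\geq\zeta(a)/a\iff a\omega^2+\rho\omega\geq L-a\iff a\geq(L-\rho\omega)u^* .
\]
Thus $\zeta/a$ decreases in $a$.
Since $w$ is nondecreasing, the rectangles are nested.
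Next, $\omega\leq w(a)$ is equivalent to $\theta\lambda(a)\geq s-u^*$.
A point of $\mathcal R_c$ satisfies $s-u^*\leq\theta r$, and for such a point the last condition is equivalent to $a\geq e_2$.
For $a\in J\cap(0,c)$, the subset of $\mathcal R_c$ on which $\max(e_1,e_2)\leq a$ is therefore $\mathcal R_a$, and its measure is $F(a)$.

The function $F$ is continuous and piecewise smooth, and it tends to $0$ at the left end of $J$.
Indeed, either $\xi$ tends to $-\rho$ there, or that end is $0$ and $0\leq F(a)\leq aw(c)/\rho$.
The total mass is $F(c)$, so the first claim follows.

If $e_2>e_1$, then $a=e_2$ lies in $(x,x+r]$ and $\omega=w(a)$.
Conversely, let $a\in J\cap(x,x+r)$ with $a<c$, and let $\omega=w(a)$.
Then $e_2=a$, and $(L-\rho\omega)u^*<a$ because $F(a)>0$.
So $e_2>e_1$ holds exactly for $0<\alpha<a$.
The substitution $\mathrm d\omega=w'(a)\md a$ gives the second claim, since $w'=0$ outside $[x,x+r]$.
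\end{proof}

\subsection{The bridge algorithm}

Algorithm~\ref{alg:bridge} draws the radius and a uniform level, which it confines to the closure of $J$.
From this level $c$ it moves down with probability $F(c)$, moves up with probability $G(c)$, and otherwise stays.
A move goes to the entrance level of a uniform point of a rectangle.
The position is $0$ in the coordinates of $\nu$ exactly when the point enters through the side given by the barrier.

\begin{algorithm}[H]
\caption{The bridge in closed form (Theorem~\ref{thm:bridge})}\label{alg:bridge}
\begin{algorithmic}[1]
\Require $\theta>0$, $x,y\geq0$, $r>0$, $T>\theta r$ and $0<s<T$
\State put $t=T-\theta r$, divide $x,y,r,\theta$ by $\sqrt t$ and $s,T$ by $t$, and put $L=x+r+y$
\State draw $N,E,U_1,U_2$ and put $\rho=\sqrt{N^2+2E}$
\State put $c=\med(a_{-\rho},\,LU_1,\,a_\rho)$ by \eqref{eq:aq}, and put $P_\pm=(S(c)\pm N)/2$
\If{$P_+<c\,w(c)$}\Comment{down}
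\State evaluate \eqref{eq:enter} at $(\alpha,\omega)=(cU_2,\ P_+/c)$, and put $a=\max(e_1,e_2)$
\ElsIf{$P_-<(L-c)/w(c)$}\Comment{up}
\State evaluate \eqref{eq:enter} at $(\alpha,\omega)=\big((L-c)U_2,\ P_-/(L-c)\big)$, with $(y,T-s)$ in place of $(x,s)$
\State put $a=L-\max(e_1,e_2)$
\Else\Comment{stay}
\State put $a=c$ and $e_1=e_2=0$
\EndIf
\State put $z=0$ if $e_2>e_1$, and $z=z_\rho(a)$ by \eqref{eq:z} otherwise
\State \Return $\sqrt t\;\Pi(a,z)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:bridge}
Let $\theta>0$, $x,y\geq0$, $r>0$, $T>\theta r$ and $0<s<T$.
The output of Algorithm~\ref{alg:bridge} has the law of $(Y_s,\ell_s)$ under $\Prob_x\{\,\cdot\mid Y_T=y,\ \ell_T=r\}$.
The algorithm draws one normal, one exponential and two uniform variables and takes at most eight square roots.
Its other operations are arithmetic and comparisons, and their number is bounded by an absolute constant.
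\end{theorem}

\begin{proof}
The pair $(N,\rho)$ has density $\phi(N)\,\rho\,\me^{-(\rho^2-N^2)/2}=\rho\,\phi(\rho)$ on $\{|N|<\rho\}$.
So $\rho$ has density $2\rho^2\phi(\rho)$, and given $\rho$ the variable $N$ is uniform on $(-\rho,\rho)$.
By Lemma~\ref{lem:merge} and Proposition~\ref{prop:radius}, it suffices to show that $(a,z)$ has the conditional law $\nu_\rho$.
We condition on $\rho$ from now on.

Since $a_{-\rho}<a_0<a_\rho$ and $0<a_0<L$, the level $c$ lies in $I\cap(0,L)$ and satisfies $|\xi(c)|\leq\rho$.
It has density $1/L$ on $J$, and its remaining mass is at $a_{\pm\rho}$.
For $a\in J$,
\[
\Prob\{c>a\}=\frac bL,\qquad \Prob\{c<a\}=\frac aL .
\]
Given $c$, each of $P_\pm$ is uniform on $(\zeta(c),\zeta(c)+\rho)$.
The two tests cannot both succeed, because $P_++P_-=S(c)\geq\eta(c)$.
The three branches thus have probabilities $F(c)$, $G(c)$ and $1-F(c)-G(c)$.

On the first branch, $(\alpha,\omega)$ has the subprobability density $1/\rho$ on $\mathcal R_c$.
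By Lemma~\ref{lem:rect}, averaged over $c$, this branch gives the output level the density $(b/L)F'$ on $J$.
The part of it with $z=0$ is $ab\,w'/(L\rho)$.
The second branch is the first after the exchange \eqref{eq:mirror}.
It contributes $-(a/L)G'$, of which $ab\,(-1/w)'/(L\rho)$ has $z=0$.
By \eqref{eq:stay}, the third branch has probability zero at $c=a_{\pm\rho}$, so it contributes the density $(S-\eta)/(L\rho)$.

The parts with $z=0$ add up to $f_0$.
The remaining parts, on which $z=z_\rho(a)$, add up to
\[
\frac1{L\rho}\Big(b\,(w-\zeta')+a\Big(\frac1w+\zeta'\Big)+S-aw-\frac bw\Big)
=\frac1{L\rho}\Big(S+(b-a)\Big(w-\frac1w\Big)+(a-b)\,\zeta'\Big).
\]
Since $\zeta'=(b-a)/S$, this is $f_+$.
Hence $(a,z)$ has the law $\nu_\rho$.

One square root is taken for each of $\sqrt t$, $\rho$, $S(c)$, $w(c)$ and $z_\rho(a)$, and three are taken for the pair $a_{\pm\rho}$.
The algorithm has no loop.
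\end{proof}

\begin{remark}
Here is a run that can be checked by hand.
Take $x=y=0$, $r=\theta=s=1$ and $T=2$, with $(N,E,U_1,U_2)=(\frac12,1,\frac9{10},\frac12)$.
Then $\rho=\frac32$, $J=(\frac15,\frac45)$, $c=\frac45$, $S(c)=\frac{17}{10}$ and $w(c)=2$.
The algorithm moves down with $(\alpha,\omega)=(\frac25,\frac{11}8)$ and returns $(0,\frac{121}{185})$.
\end{remark}

\section{Refinement in any order}\label{sec:refine}

Suppose that a path is known at finitely many times.
Between consecutive times it is a bridge, so a value at a prescribed new time costs one call of Algorithm~\ref{alg:bridge} or one Bessel(3) draw.
No zeros have to be recorded for this.

Mount and Fatkullin also record zeros, and they allow adaptive times.
Their Algorithm~2 returns the first zero, the last zero and the state at $s$, with their joint law under the bridge \citep[Sec.~4.4]{MF}.
Their Algorithm~3 maintains a skeleton of sampled values and zeros, and it answers queries at times chosen measurably from that skeleton.
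Their refinement theorem states that the successive skeletons have the law of those read from one true path, and that the current skeleton determines the conditional law of the path \citep[Sec.~5.3]{MF}.
In both algorithms, inversion and rejection occur only in the draw from the \emph{middle bridge}, which is the bridge \eqref{eq:bridge} with $x=y=0$.

\begin{corollary}\label{cor:refine}
In Algorithms~2 and~3 of \citet{MF}, draw from the middle bridge by Algorithm~\ref{alg:bridge} above.
Then both of their theorems hold with no inversion and no rejection.
Apart from choosing the query time and locating it in the skeleton, each call or query uses at most ten basic variables and a bounded number of arithmetic operations, comparisons, square roots, exponentials and logarithms.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:bridge}, the replacement leaves the law of the draw unchanged at every value of the parameters.
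The transition kernels of the two algorithms are therefore unchanged.
A call or query draws one state, from a forward step, a Bessel(3) bridge or a middle bridge, and this uses at most four basic variables.
It also draws at most two zeros, each in closed form from one normal and two uniforms \citep[App.~B.1]{MF}.
\end{proof}

\section{Bridges conditioned on position alone}\label{sec:position}

Given only $Y_0=x$ and $Y_T=y$, one can draw $\ell_T$ and continue with the joint bridge.
We show that this first draw needs one value of $\bar\Phi$ to be put in algebraic form, and that no other route to $Y_s$ avoids the difficulty.

\subsection{The terminal local time}\label{sec:terminal}

By \eqref{eq:kernel}, the law of $\ell_T$ given $Y_T=y$ is proportional to
\[
p^0_T(x,y)\,\delta_0(\mathrm dr)+2h(x+y+r,\,T-\theta r)\md r .
\]
Put $t=T-\theta r$, $\gamma=x+y+T/\theta$ and
\[
H=\frac\gamma{\sqrt t}-\frac{\sqrt t}\theta=\frac{x+y+r}{\sqrt t},\qquad K=\frac\gamma{\sqrt t}+\frac{\sqrt t}\theta .
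\]
Then $K^2=H^2+4\gamma/\theta$ and $\mathrm dK=\theta H\md r/(2t)$, so that
\begin{equation}\label{eq:tail}
2h(x+y+r,\,t)\md r=\frac4\theta\,\me^{2\gamma/\theta}\phi(K)\md K,\qquad K>k=\frac{x+y}{\sqrt T}+\frac{2\sqrt T}\theta .
\end{equation}
We recover $r$ from $\sqrt t=\frac\theta2\big(K-\sqrt{K^2-4\gamma/\theta}\big)$.
Given $\bar\Phi(k)$, the weight of the atom at $r=0$ is explicit.
It remains to draw $K-k$, whose density is
\[
f(w)=(k+m)\,\me^{-\Lambda(w)},\quad w>0,\qquad\text{where}\quad\Lambda(w)=kw+\frac{w^2}2,\quad m=\frac{\phi(k)}{\bar\Phi(k)}-k .
\]
This density has mean $m$ and variance $1-m(k+m)$, so $m>0$ and $m(k+m)<1$.

We use the acceptance-complement method \citep{KP}, with coins chosen so that the steps remain algebraic.
Put $W=\sqrt{k^2+2E}-k$, and discard $W$ if
\begin{equation}\label{eq:discard}
\Big(W\geq m,\ \ U_1>\frac{k+m}{k+W}\Big)\qquad\text{or}\qquad
\Big(W<m,\ \ U_1<\frac{\me\,(m-W)E}{k+W},\ \ E'>1-U_2E\Big),
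\end{equation}
where $E'$ is another exponential variable.
Return $W$ if it is kept, and $m(1-\sqrt{U_3})$ otherwise.

\subsection{Necessity and sufficiency of one tail probability}

A function is \emph{elementary} in the sense of Liouville if it is built from its variable and complex constants by finitely many algebraic operations, exponentials and logarithms.

\begin{theorem}\label{thm:position}
\begin{enumerate}
\item[(a)] The law of $\ell_T$ under $\Prob_x\{\,\cdot\mid Y_T=y\}$ has an algebraic sampler whose inputs are $\bar\Phi(k)$ and elementary functions of $(x,y,T,\theta)$.
Hence $(Y_s,\ell_s)$ can be sampled under this bridge with no loop and no inversion, and by an algebraic sampler with these inputs and $s$ when $xy=0$.
\item[(b)] Fix $T>0$.
There is no nonempty open interval of values of $\theta$ on which $Y_{T/2}$ under $\Prob_0\{\,\cdot\mid Y_T=0\}$ has an algebraic sampler whose inputs are finitely many elementary functions of $\theta$.
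\end{enumerate}
\end{theorem}

\begin{proof}
(a) The variable $W$ satisfies $\Lambda(W)=E$ and has density $(k+w)\me^{-\Lambda(w)}$.
On $[m,\infty)$ the kept values therefore have density $f$.
If $W<m$, then $E<\Lambda(m)<1$.
Also $E\leq W(k+W)$, so the threshold for $U_1$ in \eqref{eq:discard} is at most $\me\,(m-W)W\leq\me\,m^2/4<1$.
Given $E$, the event $E'>1-U_2E$ has probability $(\me^E-1)/(\me E)$.
On $(0,m)$ the kept values thus have density
\[
(k+w)\,\me^{-\Lambda(w)}-(m-w)\big(1-\me^{-\Lambda(w)}\big)=f(w)-(m-w).
\]
The missing mass has density $(m-w)^+$, which is proportional to the density of $m(1-\sqrt{U_3})$.
So the output has density $f$.
Given $\ell_T$, we apply Theorem~\ref{thm:bridge} or the Bessel(3) sampler, and the latter is not needed when $xy=0$.

(b) For $x=y=0$ we have $k=2\sqrt T/\theta$, and we use $k$ as the parameter.
By \eqref{eq:kernel} and \eqref{eq:tail}, $\Prob_0\{Y_s=0\}=2\me^{2s/\theta^2}\bar\Phi(2\sqrt s/\theta)$.
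The Markov property at $T/2$ gives
\[
R(k)=\Prob_0\{Y_{T/2}=0\mid Y_T=0\}=\frac{2A(k)^2}{D(k)},\qquad A(k)=\bar\Phi(k/\sqrt2),\quad D(k)=\bar\Phi(k).
\]

Suppose that a sampler exists.
If $g_1,\dots,g_4$ are independent normals, then $(g_1^2+g_2^2)/2$ is exponential and $(g_1^2+g_2^2)/(g_1^2+\dots+g_4^2)$ is uniform.
We may therefore assume that all its basic variables are normal.
After shrinking the interval, its inputs are analytic and lie in a differential field $\mathcal K$ of elementary meromorphic functions on a disc.
We take $\mathcal K$ to contain $\mathbb C$ and $\me^{-k^2/4}$, so that $A',D'\in\mathcal K$.
The event that the output is $0$ is semialgebraic.
By Lemma~\ref{lem:ode}, $R$ satisfies a nontrivial homogeneous linear differential equation over $\mathcal K$.

We use two classical theorems.
By \citet{Ostrowski}, if functions with derivatives in $\mathcal K$ are algebraically dependent over $\mathcal K$, then a nontrivial linear combination of them with constant coefficients lies in $\mathcal K$.
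By a theorem of Liouville \citep[Ch.~III]{Ritt}, a sum $\sum_ic_i\me^{q_i}$, with nonconstant polynomials $q_i$ no two of which differ by a constant, has an elementary integral only if each term has one.
Moreover $\me^{-ck^2}$ has no elementary integral for $c\neq0$.
Since $A'$ and $D'$ are nonzero multiples of $\me^{-k^2/4}$ and $\me^{-k^2/2}$, the functions $A$ and $D$ are algebraically independent over $\mathcal K$.

The derivative $R^{(j)}$ is a polynomial in $1/D$ over $\mathcal K[A]$, with leading term
\[
(-1)^j\,j!\;2A^2\,(D')^j\,D^{-j-1}.
\]
The degrees are distinct, so $R,R',R'',\dots$ are linearly independent over $\mathcal K$.
This contradicts the differential equation.
\end{proof}

\begin{remark}
Part (b) does not cover programs that apply exponentials, logarithms or the integer part to the random draws.
We leave those larger classes open.
\end{remark}

\section{Sticky diffusions with drift}\label{sec:drift}

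Let $\mu\in C^1([0,\infty))$ and $\Gamma(y)=\int_0^y\mu$, and assume that $\mu$, $\mu'$ and $\Gamma$ can be evaluated.
We consider nonnegative solutions of
\begin{equation}\label{eq:sde}
\mathrm dX_s=\id_{\{X_s>0\}}\big(\mu(X_s)\md s+\mathrm d\beta_s\big)+\mathrm d\ell_s,\qquad \theta\md\ell_s=\id_{\{X_s=0\}}\md s,\qquad (X_0,\ell_0)=(x,0),
\end{equation}
where $\beta$ is a Brownian motion.
For $\mu=0$ the solution is unique in law and has the law $\Prob_x$ \citep{EP}.

\subsection{Bounded drift}

Suppose that $|\mu|\leq C$ and $|\mu'|\leq C^2$ for a known $C>0$.
By Girsanov's theorem and It\^o's formula, \eqref{eq:sde} has a unique law, whose density on $[0,\Delta]$ with respect to $\Prob_x$ is
\[
Z=\exp\Big\{\Gamma(Y_\Delta)-\Gamma(x)-\mu(0)\ell_\Delta+C^2\Delta-\int_0^\Delta\psi(Y_s)\md s\Big\},\qquad
\psi=C^2+\tfrac12(\mu^2+\mu')\id_{(0,\infty)} .
\]
Here $0\leq\psi\leq2C^2$.
Following \citet{BR} and \citet{BPR}, we treat the integral by Poisson thinning.
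As in \citet{PRT}, we put the local time into the weight of the endpoint.

The forward step of \citet[Sec.~3.3]{MF} maps $(N,E,U)$ to a pair $(y,r)$ with the law of $(Y_\Delta,\ell_\Delta)$, as follows.
If $m=|N|\sqrt\Delta\leq x$, it returns $(x-2m+\sqrt{m^2+2\Delta E},\,0)$.
Otherwise $r$ solves $x+r=|N|\sqrt{\Delta-\theta r}$, and $U$ chooses between $y=0$ and $y=\sqrt{(x+r)^2+2(\Delta-\theta r)E}-(x+r)$.
In both cases
\begin{equation}\label{eq:fwd}
|y-x|+r\leq\sqrt\Delta\,\big(|N|+\sqrt{2E}\big).
\end{equation}
For $\Delta\leq C^{-2}$, one \emph{trial} consists of three steps.
\begin{enumerate}
\item Apply the forward map to $(\tilde N,\tilde E,U)=(\sqrt2N,2E,U)$, and call the result $(y,r)$.
\item Continue with probability $\exp\{\Gamma(y)-\Gamma(x)-\mu(0)r-\tilde N^2/4-\tilde E/2-2\}$, and fail otherwise.
\item Draw a Poisson process of unit intensity on $[0,\Delta]\times[0,2C^2]$. Sample the bridge from $(x,0)$ to $(y,r)$ at its times, as in Section~\ref{sec:refine}. Succeed if no point lies below the graph of $\psi(Y)$.
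\end{enumerate}

\begin{theorem}\label{thm:drift}
Let $|\mu|\leq C$, $|\mu'|\leq C^2$ and $0<s_1<\dots<s_n=T$.
Repeated trials sample $(X_{s_i},\ell_{s_i})_{i\leq n}$ exactly and without inversion.
The mean number of operations is at most an absolute constant times $n+C^2T$, for all $x\geq0$ and $\theta>0$.
Given all values retained from successful trials, the path is a concatenation of independent driftless bridges.
\end{theorem}

\begin{proof}
By \eqref{eq:fwd} and $C\sqrt\Delta\leq1$,
\[
\Gamma(y)-\Gamma(x)-\mu(0)r\leq|\tilde N|+\sqrt{2\tilde E}\leq2+\tilde N^2/4+\tilde E/2,
\]
so the number in step~2 is a probability.
The density of $(\tilde N,\tilde E)$, multiplied by $\exp\{-\tilde N^2/4-\tilde E/2\}$, is $2^{-3/2}$ times the density of $(N,E)$.
Regard step~3 as reading finitely many values from a complete bridge path.
Given that path, it succeeds with probability $\exp\{-\int_0^\Delta\psi(Y_s)\md s\}$.
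On the event of success, the path therefore has the subprobability law
\[
2^{-3/2}\,\me^{-2-C^2\Delta}\,Z\md\Prob_x .
\]
Thus a successful trial has the law of \eqref{eq:sde}, and a trial succeeds with probability at least $2^{-3/2}\me^{-3}$.
Success depends on the path only through the sampled values, which proves the last claim for one step.

A trial makes at most two bridge draws on average, and each has bounded cost by Theorem~\ref{thm:bridge} and the Bessel(3) formula.
Divide $[0,T]$ into at most $n+C^2T$ steps of length at most $C^{-2}$, with every $s_i$ among their ends.
The Markov property and Wald's identity complete the proof.
\end{proof}

\subsection{Unbounded drift}

The growth condition can be dropped at the price of the cost bound.
The next statement includes the sticky Ornstein--Uhlenbeck process.

\begin{corollary}\label{cor:drift}
Suppose that the solution of \eqref{eq:sde} does not explode on $[0,T]$, and that bounds on $\mu$ and $\mu'$ are known on compact intervals.
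Then $(X_{s_i},\ell_{s_i})_{i\leq n}$ can be sampled exactly by an algorithm that stops almost surely.
\end{corollary}

\begin{proof}
For an integer $j>x$, let $\mu_j=\mu$ on $[0,j]$ and $\mu_j(y)=\mu(j)+\mu'(j)(1-\me^{j-y})$ for $y>j$.
Let $Q$ and $Q_j$ be the laws for $\mu$ and $\mu_j$, and put $X^*=\max_{[0,T]}X$.
The two laws agree on $\{X^*<j\}$.
Begin at stage $j=\lfloor x\rfloor+1$.
At stage $j$, sample from $Q_j$ by Theorem~\ref{thm:drift} until $X^*\geq j-1$, a condition that is automatic at the first stage.
Stop if $X^*<j$, and go to stage $j+1$ otherwise.
By induction, stage $j$ is reached with probability $Q\{X^*\geq j-1\}=Q_j\{X^*\geq j-1\}$.
Its output thus has the law $Q$ restricted to $\{j-1\leq X^*<j\}$, and these measures add up to $Q$.

It remains to compare $X^*$ with an integer $i>x$.
Under $\Prob_x$, the position at $T$ has no atom at $i$, and a path that reaches $i$ earlier exceeds it at once.
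Hence $X^*\neq i$ almost surely, also under $Q_j$.
Given the retained values, the path consists of finitely many driftless bridges.
Once their first and last zeros are drawn, each piece is either a Bessel(3) bridge or a time change of a Bessel(3) bridge minus its running minimum \citep[Sec.~4.2 and App.~D.2]{MF}.
A Bessel(3) bridge is the length of a three-dimensional Brownian bridge with a sampled end direction.
So $X^*$ is a Lipschitz function, in the uniform norm, of finitely many Brownian bridges.
The algorithm of \citet{BPeR} simulates upper and lower envelopes of a Brownian bridge that converge to it uniformly.
It therefore decides the comparison after finitely many steps.
\end{proof}

We do not obtain a finite mean cost in this generality.

\appendix

\section{A differential equation for algebraic samplers}

The following lemma is a form of the holonomicity of integrals over semialgebraic sets; see \citet{Oaku} for the case of polynomial coefficients.
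The proof uses the dimension count of \citet{Bernstein} and an integration by parts familiar from the holonomic method of \citet{Zeilberger}.

\begin{lemma}\label{lem:ode}
Let $\mathcal K\supset\mathbb C$ be a field of meromorphic functions on a disc centered on $\R$, closed under differentiation.
Let $\pi=(\pi_1,\dots,\pi_p)\in\mathcal K^p$ be real and analytic on the real diameter, let $\mathcal S\subset\R^{p+n}$ be semialgebraic, and let $g$ be a standard normal vector in $\R^n$.
Then on some interval $R(k)=\Prob\{(\pi(k),g)\in\mathcal S\}$ satisfies, in the sense of distributions, a nontrivial homogeneous linear differential equation with coefficients in $\mathcal K$.
\end{lemma}

\begin{proof}
The set $\mathcal S$ is defined by sign conditions on finitely many polynomials.
Substitute $\pi(k)$ into them, and let $f\in\mathcal K[g]$ be the product of those that do not vanish identically.
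Let $d$ be the degree of $f$ in $g$.
The function $\chi(k,g)=\id_{\mathcal S}(\pi(k),g)$ is locally constant off the null set $\{f=0\}$.
For $\tau>0$ put
\[
\Psi_\tau=\chi\,|f|^\tau\,(2\pi)^{-n/2}\me^{-|g|^2/2},\qquad R_\tau(k)=\int\Psi_\tau\md g .
\]
If $\tau>m+1$, then $\Psi_\tau$ is of class $C^m$.
Its derivatives up to order $m$ vanish on $\{f=0\}$ and decrease rapidly in $g$, locally uniformly in $k$.

Off $\{f=0\}$, a derivative of order $l$ has the form $f^{-l}\Psi_\tau Q$, where $Q\in\mathcal K[\tau][g]$ has degree at most $l(d+1)$ in $g$.
This follows by induction on $l$.
For $j+|\alpha|\leq m$ we can therefore write
\[
\partial_k^j\partial_g^\alpha\Psi_\tau=f^{-m}\,\Psi_\tau\,Q_{j\alpha},\qquad \deg_gQ_{j\alpha}\leq m(d+1).
\]
There are $\binom{m+n+1}{n+1}$ such polynomials, and they lie in a space of dimension $O(m^n)$ over $\mathcal K(\tau)$.
For large $m$ they are linearly dependent.
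Clearing denominators gives operators $P_\alpha=\sum_jc_{j\alpha}\partial_k^j$ with $c_{j\alpha}\in\mathcal K[\tau]$, not all zero, such that
\[
\sum_\alpha\partial_g^\alpha P_\alpha\Psi_\tau=0,\qquad \tau>m+1 .
\]
We restrict $k$ to an interval on which all coefficients are analytic.

Choose $\alpha$ with $P_\alpha\neq0$ and $|\alpha|$ minimal, multiply the relation by $g^\alpha$, and integrate by parts in $g$.
A term with index $\beta$ survives only if $\beta\leq\alpha$ in every coordinate, and minimality then forces $\beta=\alpha$.
Hence $P_\alpha R_\tau=0$ for $\tau>m+1$.
After division by a power of $\tau$, we may assume that $P_\alpha$ does not vanish at $\tau=0$.
Paired with a test function of $k$, the distribution $P_\alpha R_\tau$ is holomorphic in $\operatorname{Re}\tau>0$, so it vanishes for all $\tau>0$.
Letting $\tau\downarrow0$ and using dominated convergence, we obtain $P_\alpha|_{\tau=0}\,R=0$.
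\end{proof}

\end{document}
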